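\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
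\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{The hyperplane arrangements of symplectic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\Q$-factorial terminalizations of a symplectic quotient singularity are governed by a hyperplane arrangement. We compute this arrangement for all but finitely many irreducible symplectic reflection groups. The groups left over all act in dimension four. The computation rests on two general results. First, the arrangement is the set of parameters at which the symplectic reflection algebra at $t=0$ has a module with non-zero trace on some reflection. Second, in dimension four it is detected by the finite-dimensional representations at $t=1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\setcounter{section}{1}

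Let $V$ be a symplectic vector space of dimension $2n$ and $\Gamma\subset\mathrm{Sp}(V)$ a finite group generated by its set $S$ of symplectic reflections. Let $\fc$ be the space of conjugation invariant functions $c:S\to\C$. Namikawa \cite{Nam15} attaches to $V/\Gamma$ a hyperplane arrangement $\cD=\cD(\Gamma)$ in $\fc$. Its real chambers, taken modulo the Namikawa Weyl group, are in bijection with the $\Q$-factorial terminalizations of $V/\Gamma$; see \cite{Bel16}. The first problem posed by Bellamy, Schedler and Thiel in \cite{BST} is to compute $\cD$ for all symplectic reflection groups. In this article we solve that problem up to a finite list of groups.

The answer was known for wreath products \cite{Mar,Gor,Bel16}, and for a group of order $32$ whose quotient has $81$ symplectic resolutions \cite{Bel16,DW}. For complex reflection groups, $\cD$ is the locus where Calogero-Moser families merge \cite{BST}. This led to its computation for all exceptional complex reflection groups other than $G_{16},\dots,G_{19}$, $G_{21}$ and $G_{32}$ \cite{BT}. That method needs a Hamiltonian torus action, which the remaining groups do not have. For them, Bellamy, R\"ohrle and Schmitt \cite{BRS} recently determined the Namikawa Weyl group, and with it the Coxeter subarrangement of $\cD$.

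To state the result, we attach to a virtual representation $N$ of a subgroup $P\subset\Gamma$ the linear form
\[
\ell_N(c)=\sum_{s\in S\cap P}c(s)\chi_N(s).
\]
For a finite group $P\subset \mathrm{SL}_2(\C)$, a \emph{root} of $P$ means a virtual representation that is a real root of the affine root system given by the McKay correspondence. The \emph{$T$-hyperplanes} of $\Gamma$ are the hyperplanes $\ell_\alpha=0$, for $\alpha$ a root of a minimal parabolic subgroup. They form the Coxeter subarrangement. The other members of $\cD$ are called \emph{$F$-hyperplanes}. The notation for the groups below is recalled in sections \ref{sec:higher} and \ref{sec:four}.

\begin{thm}\label{thm:main}
With finitely many exceptions, every symplectically irreducible symplectic reflection group with $n\ge2$ belongs to one of the following classes. In each case $\cD$ consists of the $T$-hyperplanes and the hyperplanes listed.
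\begin{enumerate}
\item[(a)] Groups with $\dim\fc=1$. There are no further hyperplanes.
\item[(b)] Complex reflection groups. There is one hyperplane for each monomial occurring in the cyclotomic factors of the generic Schur elements.
\item[(c)] The groups $G_n(K,H)$, where $n\ge3$ or $K/H$ is cyclic of odd order. The hyperplanes are $2\ell_\alpha(c)=j|K|k$, for $\alpha$ a root of $K$ and $|j|\le n-1$. Here $k$ is the parameter of a transposition.
\item[(d)] The imprimitive groups of Table \ref{tab}, with the hyperplanes given there.
\item[(e)] Groups with $n=2$ that exchange two Lagrangian subspaces. The hyperplanes are given by Theorem \ref{thm:lag} and Corollary \ref{cor:lines}.
\end{enumerate}
\end{thm}

Class (e) contains all the infinite families of primitive groups. The groups that we do not settle all have $\dim V=4$. They are Cohen's groups $W(O_3)$, $W(P_1)$, $W(P_2)$, $W(P_3)$, and the polyhedral groups in class (e) whose invariant $d$ is less than $362$. For the latter we find every hyperplane outside an explicit finite set of candidates.

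The proof uses the symplectic reflection algebras $\sH_{t,c}$. The first step replaces the main theorem of \cite{BST} by a criterion that needs no torus.

\begin{thm}\label{thm:trace}
A parameter $c$ lies in $\cD$ if and only if $\sH_{0,c}$ has a finite-dimensional module $N$ with $\ell_N\neq0$.
\end{thm}

This allows us to pass between a group and its normal subgroups.

\begin{thm}\label{thm:restrict}
Let $\Gamma\lhd\tG$ be symplectic reflection groups on $V$, and assume that every conjugacy class of reflections of $\Gamma$ is stable under $\tG$. Regard $\fc$ as a subspace of $\widetilde{\fc}$ through extension by zero. Then
\[
\cD(\Gamma)=\{L\cap\fc \mid L\in\cD(\tG),\ \fc\not\subset L\}.
\]
\end{thm}

Most of the work is in dimension four. Call an affine hyperplane in $\fc$ a \emph{quantum hyperplane} if $\sH_{1,c}$ has a non-zero finite-dimensional module at each of its points.

\begin{thm}\label{thm:quantum}
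Let $\dim V=4$. A hyperplane belongs to $\cD$ if and only if it is a $T$-hyperplane or is parallel to a quantum hyperplane.
\end{thm}

Quantum hyperplanes are easier to find than members of $\cD$ because they do not pass through the origin. They can be followed until they meet the parameter space of a small normal subgroup, where the representation theory is known.

\begin{example}\label{ex:intro}
Let $d$ be divisible by $4$ and prime to $15$. Let $\Gamma\subset\mathrm{SL}_2\otimes\mathrm{O}_2$ be the product of the binary icosahedral group and the dihedral group of order $2d$. There are three classes of reflections, and $\cD$ consists of the $17$ planes
\[
c_1=0,\quad c_2=0,\quad c_3=0,\quad \tfrac d2(c_1\pm c_2)=a\,c_3,\qquad a\in\{0,\pm6,\pm10,\pm30\}.
\]
For every such $d$, the singularity $\C^4/\Gamma$ has exactly $20$ $\Q$-factorial terminalizations.
\end{example}

Several ingredients come from earlier work. Deforming a finite-dimensional module along a hyperplane cut out by a trace is the method of Etingof and Montarani \cite{EM}. Lemma \ref{lem:trivial} uses the twistor deformations of Kaledin and Namikawa \cite{Kal,Nam08}. The module constructed in the proof of Theorem \ref{thm:quantum} is modelled on the wall-crossing bimodules of Bezrukavnikov and Losev \cite{BL}. Case (b) of Theorem \ref{thm:main} is a short deduction from \cite{BST} and \cite{BR}.

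\section{Symplectic singularities}

Let $Y\to X=V/\Gamma$ be a $\Q$-factorial terminalization. Its universal Poisson deformation $\cY$ has base $H^2(Y,\C)$, which is identified with $\fc$ in \cite{Bel16}. Let $\pi:\cY\to\fX$ be the affinization, with fibres $Y_c\to X_c$. By definition, $\cD$ is the set of $c$ for which $Y_c\to X_c$ is not an isomorphism. We use the following results of Namikawa \cite{Nam08,Nam10,Nam15}.
\begin{enumerate}
\item[(N1)] The morphism $\pi$ is small, projective and crepant, and $\cY$ is $\Q$-factorial. Each $Y_c$ is terminal. We have $\Cl(\fX)_\Q=\Pic(\cY)_\Q=H^2(Y,\Q)$. The dual space is spanned by the exceptional curves lying over the codimension two leaves of $X$.
\item[(N2)] The set $\cD$ is a finite union of rational hyperplanes. Each real chamber is the ample cone of a small model $\cY'\to\fX$ satisfying (N1).
\item[(N3)] The class of the symplectic form of $Y_c$ in $H^2(Y_c,\C)=\fc$ is $c$. First order Poisson deformations of $Y_c^{\mathrm{sm}}$ are classified by the variation of this class.
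\end{enumerate}
Recall also that a symplectic variety is terminal if and only if its singular locus has codimension at least four \cite{Nam01}.

\begin{lem}\label{lem:trivial}
Let $c,\partial\in\fc$, and assume that $\partial$ lies on every hyperplane of $\cD$ through $c$. Then the first order deformation $X_{c+\eps\partial}$ of the variety $X_c$ is trivial.
\end{lem}

\begin{proof}
Let $A\subset H^2(Y,\R)$ be the open convex cone of classes that are ample for $Y_c\to X_c$. If a chamber meets $A$, then its model agrees with $\cY$ near $X_c$, because both are the Proj of the section ring of the same divisor. The whole chamber then lies in $A$. Hence $\overline A$ is a union of closed chambers, and its facets lie in $\cD$.

By the cone theorem, each extremal ray of the dual cone is spanned by a contracted curve $C\subset Y_c$. We have just seen that $C^\perp$ is a hyperplane of $\cD$. A holomorphic $2$-form has degree zero on a curve, so $c\in C^\perp$ by (N3). Therefore $\partial$ vanishes on every contracted curve. By the base point free theorem, $\partial$ is a linear combination of Chern classes of line bundles pulled back from $X_c$.

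By (N3), the Kodaira-Spencer class of the deformation of $Y_c^{\mathrm{sm}}$ is the image of $\partial$ in $H^1(Y_c^{\mathrm{sm}},\Omega^1)\simeq H^1(Y_c^{\mathrm{sm}},\Theta)$. The image of a Chern class is the Atiyah class. So the deformation is trivial over any open subset of $X_c$ on which these line bundles are trivial. Taking functions, we see that $X_{c+\eps\partial}$ is a locally trivial deformation. It is trivial because $X_c$ is affine.
\end{proof}

\section{Symplectic reflection algebras}

For $s\in S$, let $\omega_s$ be the form that equals $\omega$ on $\mathrm{Im}(1-s)$ and has kernel $\ker(1-s)$. Let $\mathbf H$ be the quotient of $\C[t,\fc]\otimes TV\rtimes\Gamma$ by the relations
\[
[u,v]=t\,\omega(u,v)+\sum_{s\in S}c(s)\,\omega_s(u,v)\,s .
\]
Its specializations are the algebras $\sH_{t,c}$. If $N$ is a finite-dimensional $\sH_{t,c}$-module, then summing the relations over a Darboux basis and taking traces gives
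\begin{equation}\label{eq:trace}
n\,t\dim N+\ell_N(c)=0 .
\end{equation}

Let $Z$ be the centre of $\mathbf H_0=\mathbf H/t\mathbf H$ and $e\in\C\Gamma$ the trivial idempotent. Then $Z\simeq e\mathbf H_0e$ by \cite{EG}, and $\fX=\Spec Z$ by \cite[Theorem 1.4]{Bel16}. The $Z_c$-module $E=\sH_{0,c}e$ is Cohen-Macaulay and is locally free on the smooth locus. Its endomorphism ring is $\sH_{0,c}$, which is also Cohen-Macaulay \cite{EG}. We need two more facts.
\begin{enumerate}
\item[(L)] As $\Gamma$-modules, the simple $\sH_{0,c}(\Gamma)$-modules are exactly the modules $\Ind_P^\Gamma N$. Here $P$ is a parabolic subgroup, acting on $(V^P)^\perp$, and $N$ is a simple $\sH_{0,c}(P)$-module supported at a zero-dimensional leaf \cite[Theorem 1.3.2]{Los}.
\item[(K)] Let $n=1$. The finite-dimensional simple modules correspond to the minimal positive roots satisfying \eqref{eq:trace}. When $t=0$ there may also be simple modules isomorphic to $\C\Gamma$, and these lie over the smooth points \cite{CBH}.
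\end{enumerate}
It follows that $X_c$ is terminal if and only if $c$ lies on no $T$-hyperplane.

\subsection{Proof of Theorem \ref{thm:trace}}

\begin{lem}\label{lem:deform}
Assume that $X_c$ is terminal and that $X_{c+\eps\partial}$ is a trivial first order deformation. Then $\ell_N(\partial)=0$ for every finite-dimensional $\sH_{0,c}$-module $N$.
\end{lem}

\begin{proof}
Let $U$ be the smooth locus of $X_c$. Its complement has codimension at least four and $\End E$ is Cohen-Macaulay, so $H^1(U,\End E)=0$. Hence any self-extension of $E$ splits over $U$. It then splits over $X_c$, since $E$ is reflexive. Thus $\Ext^1_{Z_c}(E,E)=0$.

Identify $Z_{c+\eps\partial}$ with $Z_c[\eps]$. Then $\sH_{0,c+\eps\partial}\,e\simeq E[\eps]$, and taking endomorphisms gives $\sH_{0,c+\eps\partial}\simeq\sH_{0,c}[\eps]$. So $N[\eps]$ is a module at the parameter $c+\eps\partial$, with the same $\Gamma$-character as $N$. Now apply \eqref{eq:trace}.
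\end{proof}

If $c\notin\cD$, then Lemmata \ref{lem:trivial} and \ref{lem:deform} apply to every $\partial$. Hence $\ell_N=0$ for all $N$.

For the converse, let $\varphi$ be a representation of $\Gamma$, and let $\fd_\varphi\in\Cl(\fX)$ be the determinant of $e\mathbf H_0\otimes_\Gamma\varphi$. We extend this linearly to $K_0(\Gamma)_\Q$. Note that $\fd_{\mathrm{triv}}=0$.

\emph{The classes $\fd_\varphi$ generate $\Cl(\fX)$.} Every class is represented by a graded divisorial ideal $\fa$. The graded $\mathbf H_0$-module $\mathbf H_0e\otimes_Z\fa$ has a finite resolution by modules of the form $\mathbf H_0\otimes_\Gamma\varphi$. Multiply this resolution by $e$ and take determinants.

\emph{If $\varphi$ is orthogonal to the characters of all simple modules supported at $x\in\fX$, then $\fd_\varphi$ is $\Q$-Cartier at $x$.} Indeed, the completion of $\mathbf H_0$ at $x$ is semiperfect. The projective cover of a simple module $N$ occurs in the completion of $\mathbf H_0\otimes_\Gamma\varphi$ with multiplicity $\langle\varphi,N\rangle$. So the class of this completion in $K_0$ is zero.

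The set $S$ is stable under $s\mapsto s^j$ for $j$ prime to $|\Gamma|$. Hence any $\varphi\in K_0(\Gamma)_\Q$ can be written over $\Q$ as
\[
\varphi=a\cdot\mathrm{triv}+\theta+\psi,
\]
where $\theta$ is supported on $S$ and $\psi$ vanishes on $S\cup\{1\}$. The simple $\C[V]\rtimes\Gamma$-modules over a codimension two leaf of $X$ are induced from minimal parabolics. Their characters are supported on $S\cup\{1\}$, so $\fd_\psi$ is $\Q$-Cartier along those leaves. By (N1), $\fd_\psi=0$ in $\Cl(\fX)_\Q$. Thus the classes $\fd_\theta$ span $\Cl(\fX)_\Q$.

Now assume that $\ell_N=0$ for all simple $\sH_{0,c}$-modules $N$. Then every $\fd_\theta$, and hence every divisor on $\fX$, is $\Q$-Cartier along $X_c$. As $\pi$ is small, a power of a $\pi$-ample line bundle is pulled back from a neighbourhood of $X_c$. So $\pi$ is an isomorphism there, and $c\notin\cD$. \qed

\subsection{Specialization}

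For $z\in Z$ with lift $\tilde z\in\mathbf H$, the map $\xi_z=t^{-1}[\tilde z,-]$ is a derivation of $\mathbf H$. Call a finite-dimensional $\sH_{t,c}$-module \emph{cuspidal} if its trace vanishes on the image of every $\xi_z$. This is automatic if $t\ne0$.

If $t=0$, a module is cuspidal exactly when it is supported at zero-dimensional leaves. For if the trace kills all Poisson brackets, then the bracket vanishes at each point of the support. Conversely, at a zero-dimensional leaf $\xi_z$ descends to a finite-dimensional quotient of $\sH_{0,c}$, and so it acts by an inner derivation on each simple quotient.

Below, \emph{generic} means generic over a countable algebraically closed subfield of $\C$ over which all the data are defined.

\begin{lem}\label{lem:closed}
Let $\Lambda\subset\C\oplus\fc$ be a linear subspace. Let $N$ be a $\Gamma$-module that extends to a cuspidal module at a generic point of $\Lambda$, with coordinates in some algebraically closed field. Then $N$ extends to a cuspidal module at every point $\lambda\in\Lambda$.

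More precisely, this module is the reduction of a free module over a complete discrete valuation ring $O$, defined at an $O$-point of $\Lambda$ that is generic and specializes to $\lambda$.
\end{lem}

\begin{proof}
By \cite{BEG}, the space $\{\C[V]^\Gamma,\C[V]\}$ has finite codimension in $\C[V]$. Modulo $t$ and $\fc$, the derivation $\xi_z$ is $\{z,-\}$ up to an inner derivation. So the graded Nakayama lemma shows that
\[
\mathbf H\big/\big([\mathbf H,\mathbf H]+\textstyle\sum_z\xi_z\mathbf H\big)
\]
is a finitely generated $\C[t,\fc]$-module.

Choose a generic formal arc in $\Lambda$ through $\lambda$. After a finite extension $O$ of its coordinate ring, $N$ extends to a semisimple cuspidal module over the fraction field of $O$. Let $\Omega$ be the image of $\mathbf H\otimes O$ in its endomorphism ring. By the previous paragraph, the traces of the elements of $\Omega$ lie in a finitely generated $O$-module. The trace form of a semisimple algebra is non-degenerate, so $\Omega$ is finitely generated over $O$. Hence $\Omega$ preserves a lattice, and we reduce this lattice modulo the maximal ideal.
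\end{proof}

\begin{cor}\label{cor:along}
For each hyperplane $L\in\cD$ there is a $\Gamma$-module $N$ with $\ker\ell_N=L$ that extends to an $\sH_{0,c}$-module for all $c\in L$.
\end{cor}

\begin{proof}
At a generic point of $L$, Theorem \ref{thm:trace} gives a simple module $N$ with $\ell_N\neq0$. By \eqref{eq:trace}, $\ker \ell_N=L$. By (L), $N$ is induced from a cuspidal module of a parabolic subgroup. Specialize that module by Lemma \ref{lem:closed}, and apply (L) to its composition factors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:restrict}}

For $c\in\fc$, the algebra $\sH_{0,c}(\tG)$ contains $\sH_{0,c}(\Gamma)$ and is free of finite rank over it. Let $L\in\cD(\tG)$ with $\fc\not\subset L$. Restricting the module of Corollary \ref{cor:along} to $\Gamma$ and applying Theorem \ref{thm:trace} shows that $L\cap\fc\subset\cD(\Gamma)$.

Conversely, let $c$ be a generic point of a hyperplane of $\cD(\Gamma)$. We must find a hyperplane of $\cD(\tG)$ that contains $c$ but not $\fc$.

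Assume first that $c$ lies on a $T$-hyperplane, coming from a minimal parabolic $P$. Let $\widetilde P$ be the minimal parabolic of $\tG$ with the same fixed space. By (K) there is an $\sH_{0,c}(P)$-module whose linear form is non-zero on $\fc$. The same is then true for some composition factor of the module induced to $\widetilde P$. By (K) this factor is a root, and it defines the required hyperplane.

Otherwise $X_c(\Gamma)$ is terminal. Suppose that every hyperplane of $\cD(\tG)$ through $c$ contains $\fc$. By Lemma \ref{lem:trivial}, the first order deformation of $X_c(\tG)$ in any direction $\partial\in\fc$ is trivial. Now $X_c(\tG)$ is the quotient of $X_c(\Gamma)$ by the faithful symplectic action of $\tG/\Gamma$, so the quotient map is \'etale in codimension one. \'Etale covers deform uniquely, and functions extend across codimension two. Hence the deformation of $X_c(\Gamma)$ is trivial as well. Lemma \ref{lem:deform} now contradicts Theorem \ref{thm:trace}. \qed

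\section{Quantum hyperplanes}

There are only countably many $\Gamma$-modules. So, by \eqref{eq:trace} and Lemma \ref{lem:closed}, every quantum hyperplane has the form
\[
L_N=\{c \mid n\dim N+\ell_N(c)=0\},
\]
where $N$ extends to a cuspidal module at every $(t,c)$ satisfying \eqref{eq:trace}. Taking $t=0$ and applying Theorem \ref{thm:trace}, we see that $\ker\ell_N\in\cD$. This proves one direction of Theorem \ref{thm:quantum}.

\subsection{Proof of Theorem \ref{thm:quantum}}

Let $\dim V=4$ and let $L$ be an $F$-hyperplane. Fix $\partial\notin L$ and a generic point $c\in L$. We must find a quantum hyperplane parallel to $L$.

\emph{Step 1: a divisorial module.} Let $\cY^-$ be the model for the chamber opposite to the ample cone of $\cY$. Choose a line bundle $\cL$ that is ample on $\cY$ and such that $\cL^{-1}$ is an ample line bundle on $\cY^-$. Restrict $\cY$, $\cY^-$ and $\fX$ to a neighbourhood of $\eps=0$ in the line $c+\eps\partial$. We keep the same notation for these Gorenstein fivefolds.

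The variety $X_c$ is terminal, so it has isolated singularities, and crepant birational morphisms to it are small. They are isomorphisms over the smooth locus \cite[\S2]{BST}. Hence $\cY$ and $\cY^-$ are both isomorphic to $\fX$ away from finitely many points, and their fibres over these points have dimension at most two.

Choose $x\in X_c$ over which the fibre $F$ of $\pi$ has positive dimension, and put $R=\widehat\cO_{\fX,x}$. For $m\gg0$ let $\fa$ be the completion of $\pi_*\cL^m$ at $x$. The higher direct images of $\cL^m$ vanish, so Grothendieck duality gives
\[
\Ext^i_R(\fa,R)=(R^i\pi_*\cL^{-m})^\wedge_x .
\]
This is zero for $i\geq3$. The exceptional loci have codimension at least three, so $H^1(\cL^{-m})$ can be computed on their common complement, and therefore on $\cY^-$. There it vanishes by ampleness. Thus $\Ext^1_R(\fa,R)=0$.

In the top degree $f=\dim F$ we may use base change, and $H^f(F,\cL^{-m})\ne0$ for $m\gg0$. It follows that $f=2$, and that $\Ext^2_R(\fa,R)$ is non-zero of finite length.

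\emph{Step 2: quantization.} Restrict $e\mathbf He$ to the plane with coordinates $(t,\eps)$, and let $A$ be its completion at $x$. This is a flat Noetherian deformation of $R$ over $\C[[t]]$. Each $A/t^jA$ localizes to a sheaf of rings on $\Spec R$.

Let $U$ be the punctured spectrum of $R$. The module $\fa$ is invertible on $U$. Since $R$ has depth five, $H^2(U,\cO)=0$. So $\fa|_U$ deforms, order by order in $t$, to a locally free left module of rank one. By local duality, $H^1(U,\fa)$ is dual to $\Ext^3_R(\fa,R)=0$. Taking sections over $U$ therefore gives a finitely generated $A$-module $\mathbf a$, flat over $\C[[t]]$, with $\mathbf a/t\mathbf a=\fa$.

Consider the long exact sequence
\[
\cdots\to\Ext^i_A(\mathbf a,A)\xrightarrow{\ t\ }\Ext^i_A(\mathbf a,A)\to\Ext^i_R(\fa,R)\to\Ext^{i+1}_A(\mathbf a,A)\to\cdots .
\]
By Step 1 and Nakayama's lemma, $\Ext^3_A(\mathbf a,A)=0$. Moreover, $t$ is injective on $M=\Ext^2_A(\mathbf a,A)$, and $M/tM=\Ext^2_R(\fa,R)$. Hence $M$ is a non-zero free $\C[[t]]$-module of finite rank.

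\emph{Step 3: the hyperplane.} Extend scalars to the algebraic closure of $\C((t))$. The eigenvalues of $\eps$ on $M$ have positive valuation; let $\eps_0$ be one of them. The dual of the corresponding eigenspace is a left module for the spherical algebra. Tensoring it with $\sH e$ gives a non-zero finite-dimensional module $N$ at the parameter $(t,c+\eps_0\partial)$. By \eqref{eq:trace},
\[
2t\dim N+\ell_N(c)+\eps_0\,\ell_N(\partial)=0 .
\]
So $\ell_N(c)=0$ and $\ell_N\ne0$. As $c$ is generic in $L$, this forces $\ker\ell_N=L$.

The ring generated by the coordinates of $(t,c+\eps_0\partial)$ maps onto the coordinate ring of $L$, and the kernel contains $t$. So it has dimension at least $\dim L+1$. Our parameter is therefore a generic point of the hyperplane \eqref{eq:trace}. By Lemma \ref{lem:closed}, $L_N$ is a quantum hyperplane. \qed

\subsection{Quantum hyperplanes through a point}

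\begin{lem}\label{lem:point}
Assume that every finite-dimensional $\sH_{1,c}$-module is semisimple.
\begin{enumerate}
\item[(a)] Every quantum hyperplane through $c$ equals $L_N$ for some simple $\sH_{1,c}$-module $N$.
\item[(b)] If $N$ is a finite-dimensional simple module with $\dim\Ext^2(N,N)=1$, then $L_N$ is a quantum hyperplane.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a simple module at a generic point of the hyperplane, and specialize it to $c$ as in Lemma \ref{lem:closed}. The reduction of the order $\Omega$ is a finite-dimensional quotient of $\sH_{1,c}$, so it is semisimple. Central idempotents of the reduction lift to $\Omega$, which spans a matrix algebra. Hence the reduction is a matrix algebra of the same size, and the specialized module is simple.

(b) This is the argument of \cite{EM}. We have $\Ext^1(N,N)=0$ and a one-dimensional obstruction space. So the locus over which $N$ deforms is cut out of the formal neighbourhood of $c$ by one equation. By \eqref{eq:trace} it is contained in $L_N$, so it is the whole formal neighbourhood of $c$ in $L_N$. Now apply Lemma \ref{lem:closed}.
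\end{proof}

\section{Complex reflection groups and higher rank}\label{sec:higher}

\subsection{Complex reflection groups}

Let $W\subset\mathrm{GL}(\h)$ be a complex reflection group, acting on $\h\oplus\h^*$. The category $\cO$ of $\sH_{1,c}$ is semisimple if and only if the associated Hecke algebra is; see \cite{BR}. The Hecke algebra is symmetric \cite{CCPP}, so it is semisimple if and only if no Schur element vanishes.

Up to a scalar and a monomial, a generic Schur element is a product of cyclotomic polynomials evaluated at monomials $\prod u_{H,j}^{a_{H,j}}$ in the Hecke parameters \cite{Chl}. In the coordinates $\kappa_{H,j}$ of \cite{BST}, such a factor vanishes on affine hyperplanes parallel to
\begin{equation}\label{eq:schur}
\sum_{H,j}a_{H,j}\,\kappa_{H,j}=0 .
\end{equation}
Thus the locus where $\cO$ is not semisimple is a union of affine hyperplanes, whose directions are exactly the hyperplanes \eqref{eq:schur}.

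\begin{prop}\label{prop:complex}
The arrangement $\cD(W)$ consists of the hyperplanes \eqref{eq:schur}.
\end{prop}

\begin{proof}
By \cite{BST}, $c\in\cD$ if and only if the Calogero-Moser families at $c$ are strictly coarser than the generic families.

Let $L$ be the direction of an affine hyperplane on which $\cO$ is not semisimple. Along this hyperplane some Verma module $\Delta(\chi)$ has a singular vector of type $\psi$ in a fixed degree $m>0$. The Euler element acts on the lowest weight spaces of $\Delta(\chi)$ and $\Delta(\psi)$ by scalars that differ by a linear form in $c$. This form equals $m$ on the hyperplane, so it is non-zero. Hence $\chi$ and $\psi$ lie in different generic families.

The existence of such a singular vector is a closed condition on $(t,c)$, invariant under scaling. So there is a non-zero map $\Delta(\psi)\to\Delta(\chi)$ at $(0,c)$ for every $c\in L$. The degree zero part of the centre then acts on both modules by the same character, and $\chi,\psi$ lie in the same family. Thus $L\subset\cD$.

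Conversely, Bonnaf\'e and Rouquier \cite{BR} show that the partition into families at $c$ is generated by the generic partition together with the blocks of $\cO$ at generic points of affine hyperplanes whose direction contains $c$. Apply this at a generic point of $L\in\cD$. It shows that $\cO$ fails to be semisimple along some hyperplane parallel to $L$.
\end{proof}

This covers the six groups left open in \cite{BT}. Rouquier families are controlled by only some of these monomials, the essential ones \cite{Chl}. That accounts for the discrepancy observed for $G_{10}$ in \cite{BST}.

\subsection{The groups $G_n(K,H)$}

Let $K\subset\mathrm{SL}_2(\C)$ be finite and $[K,K]\subset H\subset K$. The group $G_n(K,H)$ consists of the elements of $K\wr\s_n$ for which the product of the entries lies in $H$. Assume that $n\ge3$ or that $K/H$ is cyclic of odd order. Then the classes of reflections are the class of a transposition, with parameter $k$, and the $K$-conjugacy classes in $H\smallsetminus\{1\}$. These are all stable under $K\wr\s_n$.

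The arrangement of $K\wr\s_n$ consists of $k=0$ and the hyperplanes $2\ell_\alpha(c)=j|K|k$, for $\alpha$ a root of $K$ and $|j|\le n-1$ \cite{Mar,Gor,Bel16}. Theorem \ref{thm:restrict} gives:

\begin{prop}\label{prop:higher}
The arrangement of $G_n(K,H)$ consists of $k=0$ and the hyperplanes
\[
2\sum_{1\neq h\in H}c(h)\chi_\alpha(h)=j|K|k,\qquad \alpha\text{ a root of }K,\quad |j|\le n-1,
\]
where equations that hold identically are discarded.
\end{prop}

\section{Dimension four}\label{sec:four}

In this section $\dim V=4$ and $\Gamma$ is symplectically irreducible. We say that a hyperplane \emph{involves} a set of parameters if its equation depends on them. A quantum hyperplane that involves some parameters meets the coordinate subspace they span in an affine hyperplane of that subspace.

\subsection{Groups exchanging two Lagrangians}

Assume that $\Gamma$ exchanges two complementary Lagrangian subspaces. Let $\Gamma_+$ be the index two subgroup preserving each of them, and call one of them $U$. Choose a reflection $s_0\notin\Gamma_+$. It is an involution, so $\omega(u,s_0u')$ is a symplectic form on $U$. Hence
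\[
V=U\oplus s_0U=U\otimes\C^2,\qquad \Gamma\subset\mathrm{SL}(U)\otimes\mathrm O_2 .
\]
Each element of $\Gamma_+$ has the form $g\otimes\zeta$, with $g\in\mathrm{SL}(U)$ and $\zeta\in\mathrm{SO}_2=\C^\times$. The pair $(g,\zeta)$ is unique up to a common sign.

Let $\mu_d=\Gamma\cap\mathrm{SO}_2$. Conjugation by $s_0$ inverts $\zeta$, so $\zeta^2\in\mu_d$ for all $g\otimes\zeta\in\Gamma_+$. The element $(g\otimes\zeta)s_0$ is an involution only if $g=\pm1$. So the reflections outside $\Gamma_+$ are the elements of $\mu_ds_0$. They generate a normal dihedral subgroup $D\subset\mathrm O_2$ of order $2d$. The reflections in $\Gamma_+$ are the elements $g\otimes\zeta$ such that $g$ has eigenvalues $\zeta^{\pm1}\neq\pm1$. They generate a complex reflection group $W\subset\mathrm{GL}(U)$, and $\Gamma_+=\mu_dW$. We call $\Gamma$ \emph{polyhedral} if $W$ is primitive.

Say that $\Gamma$ is \emph{split} if $d$ is even and $\zeta\in\mu_d$ for all $g\otimes\zeta\in\Gamma_+$. If $\Gamma$ is not split, then $\mu_ds_0$ is a single conjugacy class, and $\tG=\mu_{2d}\Gamma$ is a split reflection group containing $\Gamma$ with index two. Theorem \ref{thm:restrict} then gives $\cD(\Gamma)$ from $\cD(\tG)$: we set the parameters of the new reflections to zero. It is therefore enough to treat split groups.

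Let $\Gamma$ be split and write $d=2p$. Then $\Gamma=G\cdot D$, where $G=\Gamma\cap\mathrm{SL}(U)$. We have $p\ge2$, since otherwise $W=1$ and $\Gamma=D$ is reducible. The reflections in $D$ form two classes of size $p$, with parameters $c_1,c_2$. Write $\fc=\fc_D\oplus\fc'$, where $\fc'\subset\fc(W)$ is the space of the remaining parameters.

For $r\in\Z$ and $\rho\in\Irr G$ with $\rho(-1)=(-1)^{r-1}$, define
\[
m_{r,\rho}(c)=\frac1{\dim\rho}\sum_{g\otimes\zeta\in S\cap W}c(g\otimes\zeta)\,[r]_\zeta\,\chi_\rho(g),\qquad [r]_\zeta=\frac{\zeta^r-\zeta^{-r}}{\zeta-\zeta^{-1}} .
\]
The parity condition makes each term well defined. The form $m_{r,\rho}$ depends only on $\rho$ and on $r$ modulo $2p$.

\begin{thm}\label{thm:lag}
Let $\Gamma=G\cdot D$ be split.
\begin{enumerate}
\item[(a)] The hyperplanes of $\cD$ that involve $c_1$ or $c_2$ are $c_1=0$, $c_2=0$ and
\[
p(\pm c_1\pm c_2)+m_{r,\rho}(c)=0,\qquad r\notin p\Z .
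\]
\item[(b)] Every other $F$-hyperplane is of the form $\fc_D\oplus(L\cap\fc')$, where $L\in\cD(W)$ and $\fc'\not\subset L$.
\item[(c)] If $\Gamma$ is polyhedral and $p\ge181$, then all the hyperplanes in (b) belong to $\cD$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We use Chmutova's description of the finite-dimensional $\sH_{1,c}(D)$-modules \cite{Chm}. In our normalization, the quantum lines of $D$ are
\[
p(\epsilon_1c_1+\epsilon_2c_2)=-2r,\qquad r>0,\quad r\notin p\Z .
\]
Here $\epsilon$ is a linear character of $D$, with values $\epsilon_1,\epsilon_2$ on the two classes of reflections. At a generic point $c$ of such a line there is a unique finite-dimensional simple module $M$. It has a resolution
\[
0\to\Delta(\epsilon\otimes\Lambda^2\tau_r)\to\Delta(\epsilon\otimes\tau_r)\to\Delta(\epsilon)\to M\to0 .
\]
The two-dimensional representation $\tau_r$ sits in degree $r$, and $\zeta\in\mu_d$ acts on it with eigenvalues $\zeta^{\pm r}$.

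The module $M$ is self-dual. So the resolution shows that $\Ext^j(\Delta(\epsilon\otimes\Lambda^i\tau_r),M)$ has dimension $\delta_{ij}$. Hence $\Ext^j(M,M)$ is one-dimensional for $j=0,2,4$ and is zero otherwise.

The $\mathfrak{sl}_2$-triple in $\sH_{1,c}(D)$ integrates to an action of $\mathrm{SL}(U)$ on $M$. This action commutes with $D$ and is compatible with the action on $V$. If $g$ has eigenvalues $a^{\pm1}$ and $w\in D$, then the resolution gives
\[
\mathrm{Tr}_M(g,w)=\epsilon(w)\,a^{1-r}\,\frac{\det(1-a^r\tau_r(w))}{\det_{\C^2}(1-aw)},
\]
interpreted as a limit when the denominator vanishes. In particular, $\dim M=r^2$. A reflection $s\in D$ has trace $\epsilon(s)r$. If $a=\zeta^{\pm1}\neq\pm1$, then $(g,\zeta)$ has trace $\epsilon(\zeta)r[r]_\zeta$.

Put $r'=r$ if $\epsilon_1=\epsilon_2$, and $r'=r+p$ otherwise. Then $\epsilon(\zeta)[r]_\zeta=[r']_\zeta$, and $(-1,-1)$ acts on $M$ by $(-1)^{r'-1}$.

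Regard $c$ as a parameter for $\Gamma$ that vanishes outside $D$. The finite-dimensional $\sH_{1,c}(\Gamma)$-modules are semisimple. The simple ones are $N=M\otimes\rho$, where $\rho\in\Irr G$ and $\rho(-1)=(-1)^{r'-1}$. The group $\mathrm{SL}(U)$ acts trivially on the line $\Ext^2(M,M)$, so $\dim\Ext^2(N,N)=1$. By Lemma \ref{lem:point}, the quantum hyperplanes through $c$ are exactly the $L_N$. The traces computed above give their equations:
\[
2r+p(\epsilon_1c_1+\epsilon_2c_2)+m_{r',\rho}(c)=0 .
\]
Any quantum hyperplane involving $c_1$ or $c_2$ meets $\fc_D$ in a quantum line of $D$, so it is one of these. Part (a) now follows from Theorem \ref{thm:quantum}.

(b) A quantum hyperplane not involving $c_1,c_2$ meets $\fc'$ in an affine hyperplane. Along it, $\sH_{1,c}(W)$ has finite-dimensional modules, so its category $\cO$ is not semisimple. The non-semisimple locus is a locally finite union of affine hyperplanes missing the origin. Their directions lie in $\cD(W)$ by Proposition \ref{prop:complex}. The claim follows from Theorem \ref{thm:quantum}.

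(c) A $T$-hyperplane of $W$ gives a $T$-hyperplane of $\Gamma$. So let $L$ be an $F$-hyperplane of $W$ with $\fc'\not\subset L$, and let $c'\in L\cap\fc'$. By Theorem \ref{thm:quantum} and Lemma \ref{lem:closed}, there is a cuspidal $\sH_{0,c'}(W)$-module whose linear form has kernel $L$. It has a composition factor $N$ such that $\ell_N$ is non-zero on $\fc'$.

Zero-dimensional leaves are fixed by the Hamiltonian torus, so $N$ is a graded quotient of a baby Verma module. Its degrees therefore lie in an interval whose length is the number of reflections of $W$. For a primitive group of rank two this number is at most $118$, and the centre $\mu_d\cap W$ has order $z\le60$.

We extend $N$ to $\Gamma_+=\mu_dW$ by letting $\mu_d$ act through the grading. In doing so we may shift all $\mu_d$-weights by any multiple of $z$. Since $p\ge181$, we can arrange that they lie in $[2,p-2]$. Then $N'=\Ind_{\Gamma_+}^\Gamma N$ is a module at $t=0$, $c=(0,c')$, and none of its $\mu_d$-weights is congruent to $0$ or $\pm1$ modulo $p$.

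For $s=\zeta s_0$, the function $\zeta\mapsto\omega_s(u,v)$ is a linear combination of $1,\zeta,\zeta^{-1}$. The function $\zeta\mapsto c(s)$ is a linear combination of $1,\zeta^p$. Hence $\sum_{s\in S\cap D}c(s)\omega_s(u,v)s$ acts as zero on $N'$, whatever the values of $c_1$ and $c_2$. So $N'$ is a module at every point of $\fc_D+c'$. Since $\ell_{N'}\ne0$, Theorem \ref{thm:trace} completes the proof.
\end{proof}

\subsection{Imprimitive groups}

Now assume that $\Gamma$ exchanges the summands of a symplectic decomposition $V=V_1\oplus V_2$. Let $K\subset\mathrm{Sp}(V_1)$ be the image of the stabilizer of $V_1$. Let $H\lhd K$ be the image of the subgroup acting trivially on $V_2$. Then $H\times H\lhd\Gamma\subset K\wr\s_2$, and $\Gamma=G(K,H,\phi)$ is determined by an automorphism $\phi$ of $K/H$ with $\phi^2=1$ \cite{Coh}.

A reflection either lies in one of the two copies of $H$, or has the form $(g,g^{-1})\sigma$, where $\sigma$ is the transposition. We call the latter \emph{swaps}. Write $c_H$ for the parameters of the former.

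Suppose first that $K$ is cyclic or binary dihedral and that $H$ is cyclic. Then $\Gamma$ permutes four lines, two in each $V_i$, and $H\times H$ preserves each of them. The four lines can be grouped into complementary Lagrangians in two ways, and $\Gamma$ preserves both decompositions. Each swap exchanges the summands of exactly one of them.

\begin{cor}\label{cor:lines}
In this case $\cD$ consists of the $T$-hyperplanes and the hyperplanes given by Theorem \ref{thm:lag}(a) for each decomposition whose summands are exchanged by $\Gamma$.
\end{cor}

\begin{proof}
A hyperplane involving the parameter of a swap is covered by Theorem \ref{thm:lag}(a), combined with Theorem \ref{thm:restrict} in the non-split case. A quantum hyperplane that involves only $c_H$ gives finite-dimensional modules for $\sH_{1,c}(H\times H)$. By (K) it is parallel to a $T$-hyperplane.
\end{proof}

Next we treat the groups in Table \ref{tab}. Here $\mathsf C_2$ is cyclic of order two, $\mathsf D_2$ is the quaternion group, and $\mathsf O,\mathsf I$ are the binary octahedral and icosahedral groups. The automorphism $\Theta$ is outer. In the first two rows, $c_1$ is the parameter of the swaps with $g\in H$, and $c_2$ is the parameter of the other swaps. In the last row there is one class of swaps, with parameter $c_1$.

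\begin{table}[h]
\[
\begin{array}{l|c|c}
\text{Group}&\alpha\text{ fixed by }K&\alpha\text{ not fixed by }K\\ \hline
G_2(K,H),\ [K:H]=2,\ H\text{ not cyclic}&\pm c_1\pm c_2&\pm c_1,\ \pm c_2\\
G(\mathsf O,\mathsf D_2,\mathrm{id})&\pm c_1,\ \pm c_1\pm3c_2&\pm c_2,\ \pm c_1\pm c_2\\
G(\mathsf I,\mathsf C_2,\Theta)&\pm2c_1,\ \pm5c_1,\ \pm10c_1&
\end{array}
\]
\caption{The hyperplanes are $2\ell_\alpha(c)=|H|\,b$, where $\alpha$ is a root of $H$ and $b$ is an entry in the corresponding column.}\label{tab}
\end{table}

\begin{prop}\label{prop:table}
For the groups in Table \ref{tab}, $\cD$ consists of the $T$-hyperplanes and the hyperplanes in the table.
\end{prop}

\begin{proof}
By Theorem \ref{thm:quantum} we must find the directions of the quantum hyperplanes.

\emph{Hyperplanes not involving $c_H$.} If such a hyperplane involves only one class of swaps, it is parallel to a $T$-hyperplane. Suppose that it involves both $c_1$ and $c_2$. Setting $c_2=0$, we obtain finite-dimensional modules for $H\wr\s_2$ at a fixed value of $c_1$ and all $c_H$. By Lemma \ref{lem:closed}, there is then a cuspidal module at $t=c_1=0$ and generic $c_H$. The spectrum of the centre at that parameter is the symmetric square of a smooth symplectic surface. It has no zero-dimensional leaf, a contradiction.

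\emph{Hyperplanes involving $c_H$.} Set the parameters of the swaps to zero. By (K), what is left of the hyperplane is defined by $\dim\alpha+\ell_\alpha(c)=0$, for a positive root $\alpha$ of $H$. Let $c$ be a generic point of this locus.

The group $K/H$ acts on the affine Dynkin diagram of $H$, and no orbit contains two adjacent vertices. So the positive roots satisfying \eqref{eq:trace} at $(1,c)$ form a single orbit of mutually orthogonal roots. The corresponding simple modules $M_\alpha$ all have the same dimension $a$. They have no extensions between them or with themselves, and $\Ext^2(M_\alpha,M_\beta)$ has dimension $\delta_{\alpha\beta}$.

It follows that finite-dimensional $\sH_{1,c}(\Gamma)$-modules are semisimple. By Clifford theory, a simple module $N$ is induced from a module $(M_\alpha\boxtimes M_\beta)\otimes\nu$. Here $\alpha,\beta$ lie in the orbit, and $\nu$ is an irreducible projective representation of the stabilizer $Q$ of $M_\alpha\boxtimes M_\beta$ in $\Gamma/(H\times H)$.

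A swap in the stabilizer acts on $M_\alpha\boxtimes M_\beta$ through an involution exchanging the factors, which we normalize to have trace $a$. A coset of $H\times H$ that contains a swap contains exactly $|H|$ of them, and they are conjugate under $H\times H$. Hence $L_N$ is parallel to
\begin{equation}\label{eq:swap}
2\ell_\alpha(c)+|H|\sum_{q}c(q)\,\frac{\chi_\nu(q)}{\dim\nu}=0,
\end{equation}
where $q$ runs over the elements of $Q$ represented by swaps.

If no element of $Q$ exchanges $V_1$ and $V_2$, then \eqref{eq:swap} is a $T$-hyperplane. Otherwise let $\eta$ be the character of $Q$ that records this exchange. The group $Q$ acts on the self-$\Ext^2$ of $M_\alpha\boxtimes M_\beta$ by $1\oplus\eta$. So $\dim\Ext^2(N,N)=1$ unless $\nu\simeq\nu\otimes\eta$. In that case the sum in \eqref{eq:swap} vanishes, and we again have a $T$-hyperplane. By Lemma \ref{lem:point}, the directions we seek are therefore the hyperplanes \eqref{eq:swap}, up to $T$-hyperplanes.

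It remains to list $Q$ and $\nu$. In the first two rows, the stabilizer $K_\alpha/H$ of $\alpha$ is cyclic or $\s_3$, so it has trivial Schur multiplier. Thus $M_\alpha$ extends to $K_\alpha$, and $\nu$ is an ordinary representation when $\beta=\alpha$.
\begin{itemize}
\item Let $[K:H]=2$. If $\alpha$ is fixed, then $Q=(\Z/2)^2$ contains one swap from each class. Otherwise $Q=\Z/2$. It is generated by a swap with parameter $c_1$ if $\beta=\alpha$, and with parameter $c_2$ if $\beta\neq\alpha$.
\item For $G(\mathsf O,\mathsf D_2,\mathrm{id})$, the quotient by $H\times H$ is $\s_3\times\langle\sigma\rangle$. The swaps are $\sigma$ and the three elements $\tau\sigma$, with $\tau$ a transposition. If $\alpha$ is fixed, $Q$ is the whole group. Otherwise the orbit has three elements. Then $Q=\langle\tau,\sigma\rangle$ if $\beta=\alpha$, and $Q=\langle\tau\sigma\rangle$ if $\beta\ne\alpha$.
\item For $G(\mathsf I,\mathsf C_2,\Theta)$ we have $Q=\s_5$, and the swaps are the transpositions. Ordinary representations $\nu$ occur, for instance when $a=1$. They give the content sums $0,\pm2,\pm5,\pm10$ of the partitions of $5$. In a representation with non-trivial multiplier, lifts of disjoint transpositions anticommute, so their traces are zero.
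\end{itemize}
Substituting into \eqref{eq:swap} gives the table.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We go through Cohen's classification \cite{Coh}, in the corrected form summarized in \cite[\S3]{BRS}.

If $V$ is reducible as a complex representation, then $\Gamma$ is a complex reflection group and Proposition \ref{prop:complex} applies. The imprimitive groups with $n\ge3$ are the groups $G_n(K,H)$ of Proposition \ref{prop:higher}.

Let $\Gamma$ be imprimitive with $n=2$. If $H$ is not cyclic, then $K/H$ is trivial, cyclic of order two or three, or $\s_3$. These groups are covered by Propositions \ref{prop:higher} and \ref{prop:table}. If $H$ is cyclic and $K$ is cyclic or binary dihedral, we use Corollary \ref{cor:lines}.

In the remaining imprimitive cases $K$ is binary tetrahedral, octahedral or icosahedral, and $|H|\le2$. The group $G(\mathsf I,\mathsf C_2,\Theta)$ appears in Table \ref{tab}, and $G(\mathsf I,1,\Theta)$ has $\dim\fc=1$. For the other three groups, $H=\mathsf C_2$ and $\phi$ is conjugation by an element of $\mathrm{SL}_2(\C)$. These are conjugate to subgroups of $\mathrm{SL}_2\otimes\mathrm O_2$, and they are polyhedral groups exchanging two Lagrangians.

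The groups that are symplectically primitive but complex imprimitive are also polyhedral groups exchanging two Lagrangians. Theorems \ref{thm:lag} and \ref{thm:restrict} determine $\cD$ for a polyhedral group whenever $d\ge362$. Such a group is determined by $W$ and $d$, so only finitely many have $d<362$.

Finally, there are thirteen complex primitive groups. By \cite{BRS}, they have $\dim\fc=1$ except for $W(O_3)$, $W(P_1)$, $W(P_2)$ and $W(P_3)$. \qed

\section{Open questions}

\begin{enumerate}
\item Compute $\cD$ for $W(O_3)$, $W(P_1)$, $W(P_2)$ and $W(P_3)$.
\item For the polyhedral groups with $d<362$, decide which of the candidates in Theorem \ref{thm:lag}(b) belong to $\cD$.
\item Which of the arrangements in Theorem \ref{thm:main} are free?
\item Let $\dim V$ be arbitrary. Is every hyperplane of $\cD$ parallel to an affine hyperplane along which $\sH_{1,c}$ is not simple?
\end{enumerate}

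Simple $\sH_{0,c}$-modules have dimension at most $|\Gamma|$ \cite{EG}. So Theorem \ref{thm:trace} reduces each of the first two questions to a finite computation, which we have not carried out. Some lower bound on $p$ is needed in Theorem \ref{thm:lag}(c), as the first example below shows.

\section{Examples}

\subsection{The group of order $32$}

Take $G=\mathsf D_2$ and $p=2$. Then $W=G(4,2,2)$, which has three classes of two reflections each, with parameters $c_3,c_4,c_5$. In Theorem \ref{thm:lag}(a), $r$ is odd and $\rho$ is a linear character. We have $[1]_i=1$ and $[3]_i=-1$, so the forms $m_{r,\rho}$ are the eight forms $2(\pm c_3\pm c_4\pm c_5)$. By Corollary \ref{cor:lines}, $\cD$ consists of the five coordinate hyperplanes and the sixteen hyperplanes
\[
c_1\pm c_2\pm c_3\pm c_4\pm c_5=0 .
\]
This recovers the arrangement found in \cite{Bel16}. The hyperplanes $c_3\pm c_4\pm c_5=0$ belong to $\cD(W)$ but not to $\cD(\Gamma)$.

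\subsection{Icosahedral groups}

We verify Example \ref{ex:intro}. Here $G=\mathsf I$, and $W=G_{22}$ has a single class of $30$ reflections $g\otimes i$, with $g$ of order four. Since $\dim\fc'=1$, Theorem \ref{thm:lag}(b) contributes nothing new, and $\cD$ is determined for all the values of $d$ considered.

For even $r$ we have $m_{r,\rho}=0$. For odd $r$ we have $[r]_i=\pm1$, and $\rho$ is a representation of the alternating group $\mathfrak A_5$. The ratio $\chi_\rho(g)/\dim\rho$ takes the values $1,-\frac13,0,\frac15$. So $m_{r,\rho}=a\,c_3$ with $a\in\{0,\pm6,\pm10,\pm30\}$, as claimed.

The Namikawa Weyl group is $(\Z/2)^3$, so we count chambers in the positive octant. Put $x=pc_1$, $y=pc_2$ and $c_3=1$. The seven lines $x-y=a$ cut the positive quadrant into $8$ regions. The lines $x+y=6,10,30$ add $2$, $4$ and $6$ more. This gives $20$ terminalizations.

\subsection{The group $G(\mathsf I,\mathsf C_2,\Theta)$}

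This group has order $480$. By Table \ref{tab}, its arrangement consists of the eight lines
\[
c_1=0,\qquad c_H=a\,c_1,\quad a\in\{0,\pm2,\pm5,\pm10\}.
\]
There are $16$ chambers, and the Namikawa Weyl group has order four. So the quotient has exactly four $\Q$-factorial terminalizations.

\end{document}
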